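\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Tchebychev hyperovaloids are ellipsoids]
{A short proof that centroaffine Tchebychev hyperovaloids are ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Cheng, Hu and Vrancken
that a centroaffine Tchebychev hyperovaloid in $\mathbb{R}^{n+1}$ is an
ellipsoid. We first evaluate the traceless difference tensor on the tangential
part of a constant vector, and find that a weighted divergence of the resulting
vector field is minus a sum of squares. One integration then shows that the
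traceless difference tensor vanishes. The argument is the same for all $n\ge2$.
It does not use the theorem of Blaschke and Deicke, which it recovers as a
special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

In this paper, we are concerned with {\it hyperovaloids}, that is, smooth,
connected, closed, locally strongly convex hypersurfaces of $\mathbb{R}^{n+1}$,
to which the position vector is everywhere transversal. Such a hypersurface
carries a centroaffine metric $h$, with Levi-Civita connection $\hat\nabla$,
and a Tchebychev vector field $T$. C.P. Wang \cite{W} proposed
$\mathcal{T}=\hat\nabla T$ as the shape operator of centroaffine geometry. The
umbilical hypersurfaces for this operator, those with
$\mathcal{T}=H\,{\rm id}$ for some function $H$, are the {\it Tchebychev
hypersurfaces} of Liu and Wang \cite{LW}.

All centroaffine hyperquadrics belong to this class. So do the proper affine
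hyperspheres centered at the origin, for which $T=0$. Among affine
hyperspheres, only the ellipsoids are hyperovaloids, by the theorem of Blaschke
and Deicke (cf. Theorem 3.35 of \cite{LSZH}). This led to the following
question.

\vskip 2mm

\noindent{\bf PROBLEM} (cf. \cite{CHY}). {\it Are the ellipsoids surrounding
the origin the only centroaffine Tchebychev hyperovaloids?}

\vskip 2mm

Liu and Wang \cite{LW} answered it for surfaces. In higher dimensions, Liu,
Simon and Wang \cite{LSW} treated the case of a nondegenerate equiaffine Gauss
map, and Cheng, Hu and Yao \cite{CHY} the case where $h$ has nonnegative
sectional curvature. The full answer is due to Cheng, Hu and Vrancken.

\begin{theorem}[\cite{LW} for $n=2$, \cite{CHV} for $n\ge3$]\label{thm:1.1}
If $x:M^n\to\mathbb{R}^{n+1}$, $n\ge2$, is a centroaffine Tchebychev
hyperovaloid, then $x(M^n)$ is an ellipsoid which has the origin in its
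interior.
\end{theorem}

To our knowledge, the proof in \cite{CHV} has so far been the only one for
$n\ge3$. It uses the absence of harmonic vector fields on a sphere to make $T$
an eigenvector of $K_T$, where $K$ is the difference tensor. It then analyzes
the other eigenspaces, and integrates the structure equations in terms of an
affine hypersphere of dimension $n-1$. The global theory of conformal gradient
fields shows that this hypersphere is compact. The theorem of Blaschke and
Deicke is applied to it, and also in the separate case $T\equiv0$. The outcome
is that the traceless part $\tilde K$ of $K$ vanishes. For a later
characterization of ellipsoids, by an integral inequality involving
$\hat\nabla K$ and the Ricci curvature, see Hu and Xing \cite{HX}.

Here we obtain $\tilde K=0$ directly from the following formula, in which
$\rho>0$ is the equiaffine support function and
$H=\frac1n{\rm Tr}\,\mathcal{T}$ (see Section \ref{sect:2}).

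\begin{theorem}\label{thm:1.2}
Let $x:M^n\to\mathbb{R}^{n+1}$, $n\ge2$, be any centroaffine hyperovaloid.
Decompose a constant vector $a\in\mathbb{R}^{n+1}$ along $M^n$ as
$a=x_*V+vx$. Then
\begin{equation}\label{eqn:1.1}
\int_{M^n}\rho^2\|\tilde K_V\|^2\,d\mu_h
=\frac{n^2}{2(n+2)}\int_{M^n}\rho^2\,h(\mathcal{T}V-HV,V)\,d\mu_h .
\end{equation}
\end{theorem}

On a Tchebychev hyperovaloid the right-hand side is zero, while the value of
$V$ at a given point is arbitrary. Hence $\tilde K=0$, and the classical local
characterization of hyperquadrics gives Theorem \ref{thm:1.1}. None of the
steps listed above is needed, nor is the Gauss equation, and there is no
division into cases.

\begin{remark}\label{rem:1.1}
Two earlier ideas are close to this proof. First, the harmonic vector field
in Lemma 4.1 of \cite{CHV} is $\tilde K_TT$; we use the same expression with
$V$ in place of $T$. Second, Brickell \cite{Br} proved Deicke's theorem by
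applying the maximum principle to the Hessian of $\frac12L^2$, where $L$ is
the positively $1$-homogeneous function equal to $1$ on the hyperovaloid. The
value of this Hessian on $(a,a)$ is $w=\|V\|^2+v^2$. When $T=0$, the identity
\eqref{eqn:3.5} behind \eqref{eqn:1.1} reads $\Delta w=4\|K_V\|^2$, which is an
intrinsic form of Brickell's differential inequality. What we add is that,
with $\tilde K$ in place of $K$ and with the weight $\rho^2$, the sign persists
on every Tchebychev hypersurface.
\end{remark}

\section{Preliminaries}\label{sect:2}

In this section, we fix the notation and state the standard facts that will be
used; see \cite{LSZH,NS,SSV}.

Let $M^n$ be connected, $n\ge2$, and let $x:M^n\to\mathbb{R}^{n+1}$ be a
locally strongly convex immersion whose position vector is everywhere
transversal. With $D$ the flat connection of $\mathbb{R}^{n+1}$, the equation
\begin{equation}\label{eqn:2.1}
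D_Xx_*Y=x_*(\nabla_XY)-\varepsilon h(X,Y)x
\end{equation}
defines the induced connection $\nabla$ and the {\it centroaffine metric} $h$,
the sign $\varepsilon=\pm1$ being the one that makes $h$ positive definite.
Norms, divergences and the measure $d\mu_h$ all refer to $h$. The
{\it difference tensor} is $K_XY=\nabla_XY-\hat\nabla_XY$, where $\hat\nabla$
is the Levi-Civita connection of $h$.

We take components in a local $h$-orthonormal frame $e_1,\dots,e_n$, sum over
repeated indices, and denote $\hat\nabla$-derivatives by a comma. For
$K_{ijk}=h(K_{e_i}e_j,e_k)$, the Codazzi equations say that
\begin{equation}\label{eqn:2.2}
K_{ijk}\ \text{ and }\ K_{ijk,l}\ \text{ are symmetric in all their indices.}
\end{equation}
The {\it Tchebychev vector field} $T$ and the {\it traceless difference tensor}
$\tilde K$ have the components
\begin{equation}\label{eqn:2.3}
T_k=\tfrac1nK_{iik},\qquad
\tilde K_{ijk}=K_{ijk}-\tfrac n{n+2}
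(\delta_{ij}T_k+\delta_{ik}T_j+\delta_{jk}T_i).
\end{equation}
Thus $\tilde K_{ijk}$ is totally symmetric and $\tilde K_{iik}=0$. For a
tangent vector $X$, we write $\tilde K_X$ for the endomorphism with matrix
$(\tilde K_{ijk}X_j)_{i,k}$, and $\|\tilde K_X\|^2$ for the sum of the squares
of its entries.

\begin{definition}[\cite{LW}]\label{def:2.1}
Put $\mathcal{T}X=\hat\nabla_XT$ and $H=\frac1n{\rm Tr}\,\mathcal{T}$. We call
$x$ a Tchebychev hypersurface if $\mathcal{T}=H\,{\rm id}$, that is, if
$T_{i,j}=H\delta_{ij}$.
\end{definition}

We also need the function
\begin{equation}\label{eqn:2.4}
\rho=\big|\det(x_*e_1,\dots,x_*e_n,x)\big|^{2/(n+2)}.
\end{equation}
It does not depend on the orthonormal frame, and by transversality it is smooth
and positive on all of $M^n$. Up to sign, it is the equiaffine support function.

Finally, we recall the classical local theorem which is also the last step in
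\cite{CHV}. Remark \ref{rem:4.1} proves the case that we use.

\begin{theorem}[Maschke--Pick--Berwald; cf. Section 7.1 of \cite{SSV}]
\label{thm:2.1}
If a connected locally strongly convex centroaffine hypersurface of dimension
$n\ge2$ has $\tilde K\equiv0$, then its image is an open part of a hyperquadric.
\end{theorem}

\section{A local identity on centroaffine hypersurfaces}\label{sect:3}

In this section, neither compactness nor the Tchebychev condition is assumed.
We begin with two known formulas (cf. \cite{LW,LSW}), whose proofs we include.

\begin{lemma}\label{lem:3.1}
On a locally strongly convex centroaffine hypersurface, we have
\begin{align}
X(\ln\rho)&=\tfrac{2n}{n+2}\,h(T,X),\label{eqn:3.1}\\
\tilde K_{ijk,k}&=\tfrac{n^2}{n+2}\,(T_{i,j}-H\delta_{ij}).\label{eqn:3.2}
\end{align}
\end{lemma}

\begin{proof}
Differentiate $\omega=\det(x_*e_1,\dots,x_*e_n,x)$ column by column. The last
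column contributes nothing, and neither do the multiples of $x$ in
\eqref{eqn:2.1}. Since $h(\hat\nabla_Xe_i,e_i)=0$, we get
$$
X(\omega)=h(\nabla_Xe_i,e_i)\,\omega=h(K_Xe_i,e_i)\,\omega=n\,h(T,X)\,\omega,
$$
which gives \eqref{eqn:3.1}. Next, \eqref{eqn:2.2} shows that
$K_{ijk,k}=K_{kki,j}=nT_{i,j}$; in particular $T_{i,j}=T_{j,i}$. Then
\eqref{eqn:2.3} yields
$$
\tilde K_{ijk,k}=nT_{i,j}-\tfrac n{n+2}(nH\delta_{ij}+2T_{i,j}),
$$
which is \eqref{eqn:3.2}.
\end{proof}

Now fix $a\in\mathbb{R}^{n+1}$. By transversality, there are a unique smooth
vector field $V$ and a unique smooth function $v$ on $M^n$ such that
\begin{equation}\label{eqn:3.3}
a=x_*V+vx.
\end{equation}
By \eqref{eqn:2.1}, the equation $D_Xa=0$ splits into $\nabla_XV=-vX$ and
$X(v)=\varepsilon h(V,X)$. In components,
\begin{equation}\label{eqn:3.4}
V_{i,k}=-K_{ikl}V_l-v\delta_{ik},\qquad v_{,k}=\varepsilon V_k .
\end{equation}

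\begin{proposition}\label{prop:3.1}
On a locally strongly convex centroaffine hypersurface, the vector field $V$
defined by \eqref{eqn:3.3} satisfies
\begin{equation}\label{eqn:3.5}
{\rm div}\big(\rho^2\tilde K_VV\big)
=\rho^2\Big[\tfrac{n^2}{n+2}\,h(\mathcal{T}V-HV,V)-2\|\tilde K_V\|^2\Big].
\end{equation}
\end{proposition}

\begin{proof}
Put $W=\tilde K_VV$, so that $W_k=\tilde K_{ijk}V_iV_j$ and
$$
{\rm div}\,W=\tilde K_{ijk,k}V_iV_j+2\tilde K_{ijk}V_jV_{i,k}.
$$
By \eqref{eqn:3.2}, the first term equals
$\frac{n^2}{n+2}h(\mathcal{T}V-HV,V)$. For the second, \eqref{eqn:3.4} and
\eqref{eqn:2.3} give
$$
V_{i,k}=-\tilde K_{ilk}V_l-\tfrac n{n+2}(V_iT_k+V_kT_i)
-\big(v+\tfrac n{n+2}h(T,V)\big)\delta_{ik}.
$$
The multiple of $\delta_{ik}$ drops out, because $\tilde K$ is traceless. Hence
$$
{\rm div}\,W=\tfrac{n^2}{n+2}\,h(\mathcal{T}V-HV,V)-2\|\tilde K_V\|^2
-\tfrac{4n}{n+2}\,h(T,W).
$$
On the other hand, by \eqref{eqn:3.1},
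$$
{\rm div}(\rho^2W)=\rho^2\Big[{\rm div}\,W+\tfrac{4n}{n+2}\,h(T,W)\Big].
$$
The two terms containing $h(T,W)$ cancel, and \eqref{eqn:3.5} follows.
\end{proof}

\section{Completion of the proofs of Theorems \ref{thm:1.1} and \ref{thm:1.2}}
\label{sect:4}

Let $x:M^n\to\mathbb{R}^{n+1}$ be a centroaffine hyperovaloid. Since $M^n$ is
closed, the left-hand side of \eqref{eqn:3.5} has integral zero. This proves
Theorem \ref{thm:1.2}.

Assume now that $\mathcal{T}=H\,{\rm id}$. Then \eqref{eqn:1.1} shows that
$\tilde K_V\equiv0$ for every $a\in\mathbb{R}^{n+1}$. Given $p\in M^n$ and
$X\in T_pM^n$, choose $a=x_*X$. Then $V(p)=X$, so $\tilde K_X=0$. Thus
$\tilde K\equiv0$.

By Theorem \ref{thm:2.1}, $x(M^n)$ is an open part of a locally strongly convex
hyperquadric. Being compact, it is a whole component of that hyperquadric, and
so it is an ellipsoid. Any point on or outside an ellipsoid lies in one of its
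tangent hyperplanes. The position vector is transversal, so the origin lies in
none of them and is therefore an interior point. This proves
Theorem \ref{thm:1.1}.\qed

\begin{remark}\label{rem:4.1}
The appeal to Theorem \ref{thm:2.1} can also be removed, by writing down the
ellipsoid. The following is the classical construction of the osculating
quadric (cf. Theorem II.4.5 of \cite{NS}), expressed in our notation.

At a point where the Euclidean length of $x$ is largest, \eqref{eqn:2.1} forces
$\varepsilon=1$. Put $\tau=\frac n{n+2}T$ and $\beta=\frac n{n+2}H$. Since
$\tilde K=0$, the Tchebychev condition, \eqref{eqn:3.1} and \eqref{eqn:3.4}
read
\begin{gather*}
\hat\nabla_X\tau=\beta X,\qquad X(\rho)=2\rho\,h(\tau,X),\qquad X(v)=h(V,X),\\
\hat\nabla_XV=-h(V,X)\tau-h(\tau,X)V-\big(v+h(\tau,V)\big)X.
\end{gather*}
For $u=\rho\,(v+2h(\tau,V))$ and $\lambda=\rho\,(1+2\beta-2\|\tau\|^2)$, these
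equations give
$$
d(\rho\|V\|^2)=-2u\,dv,\qquad du=\lambda\,dv .
$$
So $d\lambda\wedge dv=0$ for every $a$. As $n\ge2$, and $dv$ can be prescribed
at any point, $\lambda$ is constant. It follows that
$$
Q(a)=\rho\|V\|^2+2uv-\lambda v^2,\qquad \ell(a)=u-\lambda v
$$
are constant on $M^n$. They therefore define a quadratic form and a linear
form on $\mathbb{R}^{n+1}$. For $a=x(p)$ we have $V=0$, $v=1$ and $u=\rho$ at
$p$, whence
$$
Q(x(p))-2\ell(x(p))=\lambda\qquad\text{for all }p\in M^n.
$$
At a maximum point of $\rho$ we have $\tau=0$ and $\beta\le0$. Hence
$\lambda\le\rho$ there, and $Q=\rho\|V\|^2+(2\rho-\lambda)v^2$ is positive
definite. At a minimum point we have $\tau=0$ and $\beta\ge0$, so $\lambda>0$.
Thus $\{Q-2\ell=\lambda\}$ is an ellipsoid surrounding the origin. It contains
$x(M^n)$ as an open and closed subset, and so coincides with it.
\end{remark}

\end{document}
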